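\documentclass{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Localised Koksma-Hlawka Inequality With Application to Pattern Counts in Mallows Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine for which sequences $q_n\in(0,1]$ the number of occurrences of a fixed classical pattern in a Mallows permutation of size $n$ is asymptotically normal. This happens if and only if $nq_n^\kappa\to\infty$, where $\kappa$ is the largest number of inversions in an indecomposable block of the pattern, and $\kappa=1$ for increasing patterns. We find the order of the variance throughout this range and, when $q_n\to1$, explicit asymptotic formulas for the mean and the variance. For general patterns, normality was known for fixed $q$ and for $1-q_n=o(n^{-3/2})$. Our results settle two questions of Dubach about the fluctuations in between. The proof localises an idea of Kroll, by which pathwise control of a random measure on rectangles is passed on to its V-statistics one coordinate at a time.
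\end{abstract}

\tableofcontents

\section{Introduction}
Let $\pi$ be a permutation of size $k\geq2$ and let $\tau_n$ be a random permutation of size $n$. Write $W_n=W_n(\pi)$ for the number of $k$-element sets of positions on which the values of $\tau_n$ have the same relative order as those of $\pi$. We would like to know whether $W_n$ is asymptotically normal. If $\tau_n$ is uniform, the answer is yes \citep{bona,jnz}. One explanation is that $\tau_n$ can then be read off from $n$ independent points in the unit square, which makes $W_n$ a U-statistic of i.i.d.\ data.

This explanation is lost in the model of \cite{mallows}, where the probability of a permutation is proportional to $q$ raised to its number of inversions. Reversing the permutation replaces $q$ by $1/q$, so we take $q=q_n\in(0,1]$. The points of $\tau_n$ lie in a band of width $\min\{n,(1-q)^{-1}\}$ around the diagonal \citep{bp}, and they interact over distances of the same order. When $q_n\to1$, the data are thus neither independent nor dependent over a bounded range.

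Classical pattern counts in this model were first studied systematically by \cite{dubach}. He proves central limit theorems when $n^{3/2}(1-q_n)\to0$ and when $q$ is fixed. In the \emph{thermodynamic regime} $n(1-q_n)\to\beta\in(0,\infty)$, a law of large numbers follows from \cite{starr}, and Dubach's Question~1 asks for the fluctuations. In the \emph{transition regime}, where $q_n\to1$ and $n(1-q_n)\to\infty$, he finds the order of $W_n$ up to logarithmic factors. His Question~2 asks for finer asymptotics and whether there is a central limit theorem.

We approach these questions through an idea which \cite{kroll} developed for Chatterjee's rank correlation. If a kernel has bounded Hardy-Krause variation in each argument separately, then a Koksma-Hlawka inequality can be applied to one factor of a product measure at a time. The associated V-statistic is thereby controlled by the behaviour of the empirical measure on rectangles. The argument is pathwise, so the dependence of the data does not enter. Pattern kernels are of this kind, and the rectangle counts of a Mallows permutation are governed by simple Markov chains.

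In the first part of this article we prove a version of Kroll's argument which is localised to a band. Together with a coupling, it shows that for \emph{every} sequence $q_n\to1$, the centred count is a sum of independent random variables up to a negligible error. In the second part we deduce that, for an arbitrary sequence $q_n\in(0,1]$,
$$
\frac{W_n-\E W_n}{\sqrt{\Var(W_n)}}\rightsquigarrow\mathcal N(0,1)\quad\text{if and only if}\quad nq_n^{\kappa}\to\infty,
$$
with $\kappa$ as in the abstract. This is the counterpart for Mallows permutations of the theorem of \cite{rucinski} on subgraph counts in random graphs. We also identify the limiting covariances in the thermodynamic regime. In the transition regime, we remove the logarithmic factors from Dubach's estimate of the mean and find the leading constant.

Several related limit theorems are known. The number of inversions is a sum of independent variables, and normal approximations are available for consecutive patterns \citep{cde} and descents \citep{he}. \cite{bc} prove local central limit theorems for rectangle counts when $q_n=1-\beta/n$. Thresholds for the appearance of a pattern were found by \cite{bt} for permutations with a given number of inversions, and the easy `only if' part of our theorem is a version of their result. For first-order limits of permutations in general, see \cite{bfw}. To our knowledge, no central limit theorem was known for any classical pattern of size $k\geq3$ in either of the two regimes above.

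Section \ref{sec:prelim} fixes the notation. Section \ref{sec:main} contains the localised inequality and the linearisation, and Section \ref{sec:appl} the limit theorems. The proofs follow by topic: the linearisation in Section \ref{sec:prooflin}, the limiting variance in Section \ref{sec:proofvar}, and asymptotic normality in Section \ref{sec:proofclt}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Basic Concepts and Notation}
We write $[n]=\{1,\ldots,n\}$, and $\mathfrak S_n$ for the set of permutations of $[n]$. The pattern of a finite sequence of distinct numbers is the permutation with the same relative order. An inversion of $\pi$ is a pair $i<j$ with $\pi(i)>\pi(j)$, and $\inv(\pi)$ is their number. The graph whose edges are the inversions of $\pi$ has intervals as its connected components. The patterns $\pi_1,\ldots,\pi_r$ on these intervals are the \emph{blocks} of $\pi$, and $\pi$ is \emph{indecomposable} if $r=1$. For $\pi\in\mathfrak S_k$ other than the identity, we set
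$$
\iota_a=\inv(\pi_a),\qquad\iota=\iota_1+\ldots+\iota_r,\qquad\kappa=\max_a\iota_a.
$$
The identity is special, because
\begin{equation}\label{eq:id}
W_n(\id)=\binom nk-\sum_{\pi\in\mathfrak S_k\setminus\{\id\}}W_n(\pi).
\end{equation}
\emph{For $\pi=\id$ we use the convention $(r,\iota,\kappa)=(k-1,1,1)$.} These are the parameters of a pattern with exactly one inversion. Throughout,
$$
\lambda=-\log q,\qquad\beta=n\lambda,\qquad\ell=\min\{n,\max\{1,1/\lambda\}\},\qquad\Delta=n^{r-1}\ell^{k-r}.
$$
Thus $\ell$ is the width of the band up to constants, and $\Delta$ will be the typical influence of one point on $W_n$. If $\lambda\leq1$, then $n/\ell=1\vee\beta$ and $\lambda\ell=1\wedge\beta$.

Weak convergence is denoted by $\rightsquigarrow$, the $L_p$-norm of a random variable by $\|\cdot\|_p$, and $\mu(f)=\int f\dd\mu$. The constants in $\lesssim$, $\asymp$ and $\mathcal O$ may depend on the patterns and on fixed parameters such as $p$, but not on $n$ or $q$.

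\subsection{The Sequential Construction}\label{sec:seq}
Let $q<1$. Let $E,E_1,E_2,\ldots$ be independent standard exponential variables and put $Z_t=\lceil E_t/\lambda\rceil$, so that $\P(Z_t>j)=q^j$. Following \cite{go}, let $\sigma(t)$ be the $Z_t$-th smallest element of the set $\mathbb N\setminus\{\sigma(1),\ldots,\sigma(t-1)\}$ of \emph{available} values. Since $Z_t=\sigma(t)-\#\{s<t\mid\sigma(s)<\sigma(t)\}$, we have for distinct $j_1,\ldots,j_n$
\begin{equation}\label{eq:law}
\P\{\sigma(1)=j_1,\ldots,\sigma(n)=j_n\}\propto q^{j_1+\ldots+j_n+\inv(j_1,\ldots,j_n)}.
\end{equation}
This gives the well-known fact that the pattern of $\sigma(1),\ldots,\sigma(n)$ has the Mallows distribution, and we take it as our $\tau_n$. We set
$$
x_t=\lambda t,\qquad y_t=\lambda\sigma(t),\qquad M=\sum_{t=1}^n\delta_{(x_t,y_t)},\qquad\bar M=\E M,
$$
and let $\mathcal F_t$ be generated by $\sigma(1),\ldots,\sigma(t)$. The measure $M$ lives on the strip $B=(0,\beta]\times(0,\infty)$. To describe its deterministic counterpart, define for $x,y\geq0$
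\begin{align*}
m(x,y)&=\log(e^x+e^y-1)-x,& F&=-\partial_xm=1-e^{-m},\\
S&=\partial_ym=\frac{e^y}{e^x+e^y-1},&\rho&=\partial_yF=-\partial_xS=Se^{-m}=\frac{e^{x+y}}{(e^x+e^y-1)^2}.
\end{align*}
Each $\rho(x,\cdot)$ is a probability density. Direct calculation gives
\begin{gather}
F/S=1-e^{-y},\qquad\partial_xF=-F(1-F)=-(1-e^{-y})\rho,\label{eq:ident}\\
F\leq e^{y-x},\qquad1-F\leq e^{x-y},\qquad\rho\leq e^{-|x-y|},\qquad e^{-x}\leq e^y\rho\leq e^x.\label{eq:bounds}
\end{gather}
Let $\mu_\beta$ be the measure on $B$ with density $\rho$, and let $\nu=\mu_\beta/\lambda$.

\subsection{Pattern Kernels and the Hardy-Krause Variation}
For points $z_1,\ldots,z_k$ in the plane, let $h(z_1,\ldots,z_k)=h_\pi(z_1,\ldots,z_k)$ be $1$ if their first coordinates are strictly increasing and their second coordinates are distinct and have pattern $\pi$, and $0$ otherwise. Then $W_n=M^k(h)$ is a V-statistic.

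The generalised Koksma-Hlawka inequality \citep[Theorem 3.3 in][]{kroll} implies that, for a finite signed Borel measure $\mu$ on $[0,1]^2$ and a function $f$ with finite Hardy-Krause variation $\|f\|_{\mathrm{HK}}$,
$$
|\mu(f)|\leq(\|f\|_\infty+\|f\|_{\mathrm{HK}})\sup_{z\in[0,1]^2}|\mu([0,z])|.
$$
As a function of all its $2k$ real arguments, $h$ has jumps along diagonals and its variation is infinite. What we take from Kroll is that only the variation in each $z_b$ separately matters. For our kernel the required instance of the inequality is elementary, since $z_b\mapsto h(z_1,\ldots,z_k)$ is the indicator function of a possibly empty rectangle.

We use this on unit squares. For integers $1\leq u\leq\lceil\beta\rceil$ and $v\geq1$, the \emph{cell} $c=(u,v)$ is the set $B\cap\{(u-1,u]\times(v-1,v]\}$, and we write $|c|=|u-v|$. For a finite signed measure $\mu$, let $|\mu|$ be its variation measure and $\|\mu\|_c=\sup_Q|\mu(Q\cap c)|$, where $Q$ runs over all products of two intervals. Whatever the other arguments of $h$ are,
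\begin{equation}\label{eq:KH}
\Big|\int_ch(z_1,\ldots,z_k)\dd\mu(z_b)\Big|\leq\|\mu\|_c.
\end{equation}
Finally, given $a\in[k]$ and measures $\mu_i$, $i\neq a$, we write
$$
h_a[(\mu_i)_{i\neq a}](z)=\int h(z_1,\ldots,z_{a-1},z,z_{a+1},\ldots,z_k)\prod_{i\neq a}\mathrm d\mu_i(z_i),
$$
and $h_a[\mu]$ if all the measures equal $\mu$.

\section{Linearisation of Pattern Counts}\label{sec:main}
The two central limit theorems of \cite{dubach} rest on comparisons with independent objects. For $1-q=o(n^{-3/2})$, one can couple $\tau_n$ with a uniform permutation so that they agree after the deletion of $o(\sqrt n)$ points. For fixed $q$, the sequence $\sigma$ is a concatenation of i.i.d.\ blocks \citep{bb}. The first comparison cannot be extended, because the two means then differ by at least the order of a standard deviation. The second deteriorates quickly, because the mean block length is exponential in $1/(1-q)$.

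The V-process theorem of \citet[Theorem 3.4]{kroll} is free of such restrictions, but it cannot be applied as it stands either. It works on a fixed cube, and its limit involves the kernel integrated against the limiting measure. In the transition regime the rescaled permutation collapses onto the diagonal, and the fluctuations of $W_n$ are of smaller order than $n^{k-1/2}$. We need an estimate which sees the width of the band and the number of blocks of $\pi$.

\begin{theorem}\label{thm:KH}
Let $\pi\neq\id$, let $a,b\in[k]$ be distinct, and let $p\geq1$ and $\delta>0$. Suppose that $\mu_i$, $i\neq a$, are random finite signed measures on $B$ such that, for some numbers $D,L$ and all cells $c$,
$$
\big\|\|\mu_b\|_c\big\|_{pk}\leq De^{-\delta|c|},\qquad\big\||\mu_i|(c)\big\|_{pk}\leq Le^{-\delta|c|}\quad(i\neq a,b).
$$
Then, for all cells $c$,
$$
\Big\|\sup_{z\in c}\big|h_a[(\mu_i)_{i\neq a}](z)\big|\Big\|_p\lesssim(1+|c|)^k(1\vee\beta)^{r-1}L^{k-2}D.
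$$
\end{theorem}

Nothing is assumed about the joint law of the measures. This is essential, as we apply the theorem to two permutations which differ in only a few points, and evaluate the resulting function at those very points. Doing so reduces $W_n$ to a linear statistic of $M$. The terms of this statistic are still dependent, since the value taken at one step is missing at all later steps. The function $\Theta$ below accounts for this.

\begin{definition}\label{def:g}
For $\pi\in\mathfrak S_k$ and $\beta>0$, let $T(\beta)=\mu_\beta^k(h)$, $\varphi=\sum_{a=1}^kh_a[\mu_\beta]$ and $\psi=\partial_y\varphi$. Define
\begin{gather*}
\Theta(x,y)=\frac1{S(x,y)}\int_x^\beta\psi(x',y)\rho(x',y)\dd x',\qquad\gamma=\psi-\Theta,\\
g(x,E)=\int_0^\infty\gamma(x,y)\left[\one\{E>m(x,y)\}-e^{-m(x,y)}\right]\mathrm dy.
\end{gather*}
If $\tilde\pi\in\mathfrak S_{\tilde k}$ is a second pattern, with associated function $\tilde g$, we set
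$$
\Lambda_\beta(\pi,\tilde\pi)=\beta^{1-k-\tilde k}\int_0^\beta\E[g(x,E)\tilde g(x,E)]\dd x.
$$
\end{definition}

\begin{theorem}\label{thm:lin}
For every pattern $\pi$, uniformly in $n$ and $0<\lambda\leq1$,
$$
\Big\|W_n-\E W_n-\lambda^{1-k}\sum_{t=1}^ng(x_t,E_t)\Big\|_2\lesssim\sqrt n\,\Delta\,\ell^{-1/5}.
$$
The summands are independent and centred, and $\|\lambda^{1-k}g(x_t,E_t)\|_3\lesssim\Delta$. Moreover, with $\tilde\Delta$ belonging to $\tilde\pi$,
\begin{equation}\label{eq:cov}
\Cov[W_n(\pi),W_n(\tilde\pi)]=n^{k+\tilde k-1}\Lambda_\beta(\pi,\tilde\pi)+\mathcal O\big(n\Delta\tilde\Delta\ell^{-1/5}\big).
\end{equation}
\end{theorem}

We have not optimised the exponent $1/5$. What matters is that $\ell\to\infty$ whenever $q_n\to1$, however slowly. The next result says that $n^{2k-1}\Lambda_\beta(\pi,\pi)\asymp n\Delta^2$, so that the linear term never degenerates.

\begin{theorem}\label{thm:var}
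The function $\beta\mapsto\Lambda_\beta(\pi,\tilde\pi)$ extends continuously to $[0,\infty)$. For every pattern of size $k\geq2$, we have $\Lambda_\beta(\pi,\pi)\asymp(1\vee\beta)^{-2(k-r)}$ uniformly in $\beta\geq0$.
\end{theorem}

Theorem \ref{thm:KH} also controls the difference between $\E W_n$ and its continuous version.

\begin{theorem}\label{thm:bias}
For every pattern $\pi$ and $\varepsilon>0$, uniformly in $n$ and $0<\lambda\leq1$,
$$
|\E W_n-\lambda^{-k}T(\beta)|\lesssim n\Delta\ell^{\varepsilon-1}.
$$
\end{theorem}

\section{Applications}\label{sec:appl}
\subsection{The Threshold for Asymptotic Normality}
\begin{theorem}\label{thm:clt}
Let $\pi\in\mathfrak S_k$, $k\geq2$, and let $q_n\in(0,1]$ be an arbitrary sequence. Then
$$
\frac{W_n-\E W_n}{\sqrt{\Var(W_n)}}\rightsquigarrow\mathcal N(0,1)
$$
if and only if $nq_n^\kappa\to\infty$. In this case, as $n\to\infty$,
$$
\Var(W_n)\asymp n^{2r-1}\ell^{2(k-r)}q_n^{2\iota-\kappa}.
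$$
If $nq_n^\kappa\not\to\infty$, no affine normalisation of $W_n$ converges to $\mathcal N(0,1)$.
\end{theorem}

In particular, all pattern counts are asymptotically normal when $q_n$ is bounded away from $0$. For $q_n\geq1$, one applies the theorem to $1/q_n$ and the reversed pattern.

\subsection{The Thermodynamic and Transition Regimes}
In this section $q_n<1$, and we write $\lambda_n$ and $\beta_n=n\lambda_n$. The first corollary answers Question~1 of \cite{dubach}.

\begin{corollary}\label{cor:thermo}
Suppose that $n(1-q_n)\to\beta\in[0,\infty)$. Then, jointly for any finite family of patterns, the variables
$$
n^{1/2-k}\left\{W_n(\pi)-\lambda_n^{-k}T(\beta_n)\right\}
$$
converge weakly to a centred Gaussian vector with covariances $\Lambda_\beta(\pi,\tilde\pi)$. All of its variances are positive.
\end{corollary}

For Question 2, let $\rho_\infty(u)=e^u/(1+e^u)^2$ be the logistic density. For an indecomposable $\tau\in\mathfrak S_j$, define
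$$
\chi(\tau)=\int h_\tau(z_1,\ldots,z_j)\prod_{i=1}^j\rho_\infty(z_{i,2}-z_{i,1}),
$$
where $z_1,\ldots,z_{j-1}$ range over $\mathbb R^2$ and $z_j$ over $\{0\}\times\mathbb R$, with Lebesgue measure.

\begin{corollary}\label{cor:trans}
Suppose that $q_n\to1$ and $n(1-q_n)\to\infty$, and let $\pi\neq\id$. Then $0<\chi(\pi_a)<\infty$ for all $a$,
$$
\E W_n\sim\frac{\chi(\pi_1)\cdots\chi(\pi_r)}{r!}\,\frac{n^r}{(1-q_n)^{k-r}},\qquad\Var(W_n)\sim n^{2k-1}\Lambda_{\beta_n}(\pi,\pi)\asymp\frac{(\E W_n)^2}n,
$$
and $W_n$ is asymptotically normal. If $1-q_n=\mathcal O(n^{-\alpha})$ for some $\alpha>1/2$, the centring $\E W_n$ may be replaced by $\lambda_n^{-k}T(\beta_n)$.
\end{corollary}

By translation invariance, any one of the points in $\chi(\tau)$ may be the one placed on the vertical axis. If it is $(0,U)$ with $U$ logistic, then the quadrants to its upper left and lower right have masses $-\log V$ and $-\log(1-V)$, where $V=e^U/(1+e^U)$ is uniform. This gives
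$$
\chi(21)=1,\qquad\chi(321)=2-\zeta(2),\qquad\chi(231)=\chi(312)=\zeta(2)-1.
$$
We do not pursue the expansion of $\E W_n$ beyond the accuracy of Theorem \ref{thm:bias}.

\section{Proofs for the Linearisation}\label{sec:prooflin}
Throughout this section $0<\lambda\leq1$. We may assume that $\pi\neq\id$. Indeed, the sum of the functions $\varphi$ over $\mathfrak S_k$ is constant, so the functions $\gamma$ and $g$ each sum to zero, and the numbers $T(\beta)$ sum to $\beta^k/k!$. All other patterns satisfy $\Delta\leq n^{k-2}\ell$, and $\binom nk-n^k/k!=\mathcal O(n^{k-1})$. Theorems \ref{thm:lin} and \ref{thm:bias} for the identity therefore follow from Eq.~\eqref{eq:id}.

\subsection{Product Measures}
The idea is to apply Eq.~\eqref{eq:KH} in each product of cells. Few products contribute, since the points of one block have to be close to each other.

\begin{proof}[Proof of Theorem \ref{thm:KH}]
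Call a tuple of cells $c_i=(u_i,v_i)$, $i\in[k]$, \emph{admissible} if $u_i\leq u_j$ and $v_i\geq v_j$ for every inversion $i<j$ of $\pi$. The kernel vanishes on all other products of cells. For an admissible tuple and an inversion $i<j$,
$$
0\leq u_j-u_i=(u_j-v_j)+(v_j-v_i)+(v_i-u_i)\leq|c_i|+|c_j|.
$$
Two indices of the same block are joined by a simple path of inversions. They therefore satisfy $|u_i-u_j|\leq2s$, where $s=|c_1|+\ldots+|c_k|$. If we fix $c_a=c$ and the numbers $|c_i|$, there are at most $2^{k-1}\lceil\beta\rceil^{r-1}(4s+1)^{k-r}$ admissible tuples. Hence
\begin{equation}\label{eq:count}
\sum_{\text{admissible},\ c_a=c}\ \prod_{i\neq a}e^{-\delta|c_i|}\lesssim(1+|c|)^k(1\vee\beta)^{r-1}.
\end{equation}
Integrating first over $z_b$ and using Eq.~\eqref{eq:KH}, we get the pathwise bound
$$
\sup_{z\in c}\big|h_a[(\mu_i)_{i\neq a}](z)\big|\leq\sum_{\text{admissible},\ c_a=c}\|\mu_b\|_{c_b}\prod_{i\neq a,b}|\mu_i|(c_i).
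$$
The claim follows from the inequalities of Minkowski and H\"older and Eq.~\eqref{eq:count}.
\end{proof}

\subsection{Rectangles}
We now verify the assumptions of Theorem \ref{thm:KH} for $M-\nu$. For $y\geq0$, let $R_t(y)$ be $\lambda$ times the number of values $j\leq y/\lambda$ which are available after step $t$. Then
\begin{equation}\label{eq:chain}
\one\{y_t\leq y\}=\one\{E_t\leq R_{t-1}(y)\},\qquad R_t(y)=R_{t-1}(y)-\lambda\one\{y_t\leq y\}.
\end{equation}
Put $X_t(y)=\{R_t(y)-m(x_t,y)\}/\lambda$. We have $|X_0(y)|\leq1$ and
\begin{equation}\label{eq:height}
(M-\nu)\big((0,x_t]\times(0,y]\big)=X_0(y)-X_t(y).
\end{equation}
For each $y$, the variables $\varepsilon_t(y)=\one\{y_t>y\}-e^{-R_{t-1}(y)}$ are martingale differences.

Part (i) of the next lemma is a variant of the displacement bound of \cite{bp}. The exponential substitution in its proof is analogous to the one used for exclusion processes by \cite{gaertner}.

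\begin{lemma}\label{lem:chain}
For $1\leq t\leq n$, $y\geq0$ and $p\geq2$, the following hold:
\begin{enumerate}
\item[(i)] $\P(y_t>y)\leq e^{x_t-y}$ and $\P(y_t\leq y)\leq3e^{y-x_t}$.
\item[(ii)] $|\E X_t(y)|\leq3$.
\item[(iii)] $\|X_t(y)\|_p\lesssim\{\ell(1+|x_t-y|)\}^{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V_t=e^{R_t(y)}\geq1$. By Eq.~\eqref{eq:chain}, $V_t$ equals $V_{t-1}$ with conditional probability $1/V_{t-1}$, and $qV_{t-1}$ otherwise. Thus
\begin{equation}\label{eq:V}
\E[V_t-1\mid\mathcal F_{t-1}]=q(V_{t-1}-1),\qquad\Var(V_t\mid\mathcal F_{t-1})=(1-q)^2(V_{t-1}-1).
\end{equation}
The first bound in (i) holds because $R_{t-1}(y)\geq y-x_t$. The second holds because $\P(y_t\leq y)\leq\E V_{t-1}-1\leq q^{t-1}e^y$.

From Eq.~\eqref{eq:V} we get $\log\E V_t=m(x_t,R_0(y))$, which is within $\lambda$ of $m(x_t,y)$, and
$$
\Var(V_t)=(1-q)^2(V_0-1)\sum_{s=1}^tq^{2(t-s)+s-1}\leq(e^\lambda-1)(\E V_t-1)\leq2\lambda\E V_t.
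$$
Apply $-\log u\leq1-u+(1-u)^2/u$ to $u=V_t/\E V_t$. Since $V_t\geq1$, this and Jensen's inequality give $0\leq\log\E V_t-\E R_t(y)\leq\Var(V_t)/\E V_t\leq2\lambda$, which proves (ii).

For (iii) we suppress $y$. By Eq.~\eqref{eq:chain} and $\partial_xm=e^{-m}-1$,
$$
X_s-X_{s-1}=\varepsilon_s+\big(e^{-R_{s-1}}-e^{-m(x_{s-1})}\big)+\eta_s,\qquad\eta_s=e^{-m(x_{s-1})}-\frac1\lambda\int_{x_{s-1}}^{x_s}e^{-m(x)}\dd x.
$$
As $e^{-m}$ is monotone in $x$ with values in $[0,1]$, we have $\sum_s|\eta_s|\leq1$. The term in brackets equals $-\lambda\theta_sX_{s-1}$ for some $\theta_s\in[0,1]$. Hence $X_t=\alpha_0X_0+\sum_{s\leq t}\alpha_s(\varepsilon_s+\eta_s)$, where the weights $\alpha_s=\prod_{i=s+1}^t(1-\lambda\theta_i)\in[0,1]$ are non-decreasing in $s$. Summation by parts gives $|X_t|\leq2+2\max_{s\leq t}|\varepsilon_1+\ldots+\varepsilon_s|$. By the Burkholder-Davis-Gundy inequality and (i),
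$$
\|X_t\|_p^2\lesssim1+\sum_{s\leq t}\|\varepsilon_s\|_p^2\lesssim1+\sum_{s\leq t}e^{-2(y-x_s)_+/p}.
$$
The last sum is at most $n$, and it is also $\lesssim\lambda^{-1}(1+|x_t-y|)$.
\end{proof}

\begin{lemma}\label{lem:cells}
For every $p\geq2$ there is a $\delta>0$ such that, for all cells $c$,
$$
\|M(c)\|_p+\bar M(c)+\nu(c)\lesssim\ell e^{-\delta|c|},\qquad\big\|\|M-\nu\|_c\big\|_p\lesssim\ell^{3/4}e^{-\delta|c|}.
$$
Furthermore, $\|\bar M-\nu\|_c\lesssim\ell^\varepsilon e^{-\varepsilon|c|}$ for $0<\varepsilon\leq1$.
\end{lemma}
\begin{proof}
A column of cells contains at most $2\ell$ of the $x_t$. Lemma \ref{lem:chain} (i) and Eq.~\eqref{eq:bounds} therefore give
\begin{equation}\label{eq:mass}
\|M(c)\|_p\lesssim\ell e^{-|c|/p},\qquad\bar M(c)+\nu(c)\lesssim\ell e^{-|c|}.
\end{equation}
Cut $B$ into half-open boxes along the lines $x=x_t$ and $y\in\lceil\ell\rceil^{-1}\mathbb N$. For a rectangle $Q\subseteq c$, let $Q^-$ be the union of the boxes contained in $Q$, and $Q^+$ the union of those meeting it. Both are rectangles. Their difference lies in two columns and two rows of boxes, and the rows have length at most $3\wedge\beta$. So $\nu(Q^+\setminus Q^-)\leq8$, and Eq.~\eqref{eq:height} yields
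$$
\|M-\nu\|_c\lesssim1+\max|X_t(y)|,\qquad\|\bar M-\nu\|_c\lesssim1+\max|\E X_t(y)|\lesssim1.
$$
The maxima run over the $\mathcal O(\ell^2)$ corners $(x_t,y)$ of boxes meeting $c$. Lemma \ref{lem:chain} (iii) with exponent $p\vee16$ now shows that $\|\|M-\nu\|_c\|_p\lesssim\ell^{5/8}(1+|c|)^{1/2}$. Both discrepancies are also bounded by the masses in Eq.~\eqref{eq:mass}. Taking geometric means, with weights $1/3$ and $\varepsilon$ respectively on the mass bounds, finishes the proof.
\end{proof}

\subsection{A Coupling}
Resampling one of the $Z_s$ typically moves about $\ell$ points of $M$, which is too many for our purposes. The following coupling moves only a few. It follows a single discrepancy, in the manner of a second-class particle in an exclusion process. Objects built from $\sigma'$ carry a prime.

\begin{lemma}\label{lem:coupling}
For each $s\in[n]$ there is a coupling of $\sigma$ with a copy $\sigma'$ with the following properties:
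\begin{enumerate}
\item[(i)] $\E[f(\sigma')\mid\mathcal F_s]=\E[f(\sigma)\mid\mathcal F_{s-1}]$ for every integrable $f$.
\item[(ii)] The variables $d_t(y)=\{R_t(y)-R_t'(y)\}/\lambda$ take values in $\{-1,0,1\}$.
\item[(iii)] For every $p\geq1$ there is a $\delta>0$ such that, for all $t$, $y$ and cells $c=(u,v)$,
$$
\|d_t(y)\|_p\lesssim e^{-\delta(|x_t-x_s|+|y-x_s|)},\qquad\big\||M-M'|(c)\big\|_p\lesssim e^{-\delta(|u-x_s|+|v-x_s|)}.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let the sequences agree before step $s$, and use independent variables $Z_s,Z_s'$ at step $s$. From the moment at which their available sets coincide, they make the same choices. If $Z_s\neq Z_s'$, the available sets after step $s$ are $C\cup\{a\}$ and $C\cup\{b\}$, where $a<b$ are the two values just taken. Call the sequence for which $b$ is available the leader. At each later step the leader draws a value $j$ by the usual rule, and the other sequence responds as follows:
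\begin{itemize}
\item If $j<a$ or $j>b$, it takes $j$.
\item If $a<j<b$, it tosses an independent coin and takes $j$ with probability $q$. Otherwise it takes $a$, and $j$ plays the role of $a$ from then on.
\item If $j=b$, it takes $a$. The available sets now coincide.
\end{itemize}
An element of $C$ has the same rank in both available sets, unless it lies between $a$ and $b$. In that case its rank is larger by one in $C\cup\{a\}$, which multiplies its probability by $q$. So the second sequence takes each element of $C$ with the correct probability, and hence also $a$. Both sequences thus have the correct transition probabilities given their joint past. As $Z_s'$ is independent of $\mathcal F_s$, this proves (i). Claim (ii) is clear from the construction.

Let $t^*\geq s$ be the step after which the available sets coincide. On $\{Z_s\neq Z_s'\}$, consider $U_t=\exp R_t(\lambda b)-\exp R_t(\lambda b-\lambda)$, computed for the leader. We have $U_t\geq\lambda\one\{t^*>t\}$ for $t\geq s$, and $U_s\leq\lambda e^{Y}$ with $Y=\lambda(Z_s\vee Z_s'-1)$. By Eq.~\eqref{eq:V}, the conditional mean of $U_t$ given the first $s$ steps of both sequences is $q^{t-s}U_s$. Since $\E e^{Y/2}\leq4$,
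$$
\P(t^*>t)\leq\E\min\{1,e^{Y-\lambda(t-s)}\}\leq4e^{-\lambda(t-s)/2}.
$$
Together with Lemma \ref{lem:chain} (i), this shows that $\Gamma=\max\{\lambda(t^*-s),|y_s-x_s|,|y_s'-x_s|\}$ satisfies $\P(\Gamma>d)\lesssim e^{-d/2}$. The square $[x_s-\Gamma,x_s+\Gamma]^2$ contains the support of $M-M'$ and all points $(x_t,y)$ with $d_t(y)\neq0$.

Finally, at most one coin is tossed for each value between $\sigma(s)$ and $\sigma'(s)$. Given these two values, the number $J$ of steps at which the sequences differ is therefore stochastically bounded by $2$ plus a binomial variable with mean at most $|y_s-y_s'|$. Hence $\|J\|_p\lesssim1$ for all $p$. The total mass of $|M-M'|$ is at most $2J$, so (iii) follows from the Cauchy-Schwarz inequality.
\end{proof}

If $f$ is a square-integrable function of $\sigma(1),\ldots,\sigma(n)$, then by (i) the $s$-th increment of its Doob martingale is $\E[f(\sigma)-f(\sigma')\mid\mathcal F_s]$. We obtain the Efron-Stein type inequality
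\begin{equation}\label{eq:ES}
\Var f(\sigma)\leq n\max_{s\in[n]}\|f(\sigma)-f(\sigma')\|_2^2.
\end{equation}
Combined with Theorem \ref{thm:KH}, it disposes of the non-linear part of $W_n$.

\begin{lemma}\label{lem:nonlinear}
It holds that $\Var[W_n-\lambda^{1-k}M(\varphi)]\lesssim n\Delta^2\ell^{-1/2}$.
\end{lemma}
\begin{proof}
Let $f(\sigma)$ be the variable in question. Note that $\lambda^{1-k}\varphi=\sum_ah_a[\nu]$. Replacing $M$ by $M'$ in $M^k(h)$ one factor at a time, we get
$$
f(\sigma)-f(\sigma')=\sum_{a=1}^k(M-M')(H_a),\qquad H_a=h_a[M,\ldots,M,M',\ldots,M']-h_a[\nu],
$$
with $M$ in the positions before $a$ and $M'$ in those after it. A second telescoping sum writes $H_a$ as a sum of $k-1$ functions $h_a[\ldots]$. In each of them, one measure is $M-\nu$ or $M'-\nu$, and the others are $M$, $M'$ or $\nu$. By Lemma \ref{lem:cells}, Theorem \ref{thm:KH} applies with $L\asymp\ell$ and $D\asymp\ell^{3/4}$. As $(1\vee\beta)^{r-1}\ell^{k-1}=\Delta$, it gives $\|\sup_c|H_a|\|_4\lesssim(1+|c|)^k\Delta\ell^{-1/4}$. Therefore, by Lemma \ref{lem:coupling} (iii),
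$$
\|f(\sigma)-f(\sigma')\|_2\leq\sum_a\sum_c\big\||M-M'|(c)\big\|_4\Big\|\sup_c|H_a|\Big\|_4\lesssim\Delta\ell^{-1/4}.
$$
Now apply Eq.~\eqref{eq:ES}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bias}]
We may take $\varepsilon\leq1$. Let $G_a=h_a[\bar M,\ldots,\bar M,M,\ldots,M]$, with $\bar M$ in the positions before $a$. Then
$$
\E W_n-\bar M^k(h)=\sum_{a=1}^{k-1}\E(M-\bar M)(G_a)=\sum_{a=1}^{k-1}\sum_z\Cov[M\{z\},G_a(z)],
$$
where $z$ runs over $B\cap(\lambda\mathbb N)^2$. Expanding both variables into Doob martingale increments, we can write each covariance as
$$
\sum_{s=1}^n\E\big[(M-M')\{z\}\,\E[G_a(z)-G_a'(z)\mid\mathcal F_s]\big],
$$
where the $s$-th term uses the coupling for step $s$. The function $G_a-G_a'$ telescopes into terms with one measure equal to $M-M'$. By Lemma \ref{lem:coupling} (iii), Theorem \ref{thm:KH} applies with $D\asymp1$ and gives $\|\sup_c|G_a-G_a'|\|_2\lesssim(1+|c|)^k\Delta/\ell$. Summing over $z$ cell by cell with the Cauchy-Schwarz inequality, each $s$ contributes $\mathcal O(\Delta/\ell)$. Hence $|\E W_n-\bar M^k(h)|\lesssim n\Delta/\ell$.

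Next, $\bar M^k(h)-\nu^k(h)$ telescopes into $k$ terms with $\bar M-\nu$ in some position $b$. For each of them, pick $a\neq b$ and apply Theorem \ref{thm:KH} with $D\asymp\ell^\varepsilon$. It remains to integrate the bound $(1+|c|)^k\Delta\ell^{\varepsilon-1}$ against $\bar M$ or $\nu$. By Eq.~\eqref{eq:mass}, the result is $\lesssim(1\vee\beta)\ell\cdot\Delta\ell^{\varepsilon-1}=n\Delta\ell^{\varepsilon-1}$.
\end{proof}

\subsection{The Linear Statistic}
It remains to study $M(\varphi)$, for which we need some regularity. Write
$$
A=\lambda^{k-1}\Delta=(1\vee\beta)^{r-1}(1\wedge\beta)^{k-1},\qquad w(x,y)=(1+|x-y|)^k.
$$

\begin{lemma}\label{lem:smooth}
The functions $\psi$, $\gamma$ and $\partial_x\gamma$ exist and are continuous. They satisfy $|\psi|+|\gamma|\lesssim Aw$ and $|\partial_x\gamma|\lesssim Aw/(1\wedge\beta)$. Moreover,
\begin{equation}\label{eq:ode}
\partial_x\Theta=-e^{-m}\gamma,\qquad\Theta(\beta,\cdot)=0.
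\end{equation}
\end{lemma}
\begin{proof}
The value $h_a[\mu_\beta](x,y)$ is the integral of $\prod_{i\neq a}\rho(z_i)$ over a region described by two chains of inequalities, one for each coordinate. The point $(x,y)$ enters only as a limit of integration for its neighbours in these chains. So $\partial_yh_a[\mu_\beta]$ is a signed sum of at most two such integrals, in which the second coordinate of a neighbour is frozen at $y$. Likewise $\partial_x\partial_yh_a[\mu_\beta]$ is a signed sum of at most four, in which a first coordinate is also frozen at $x$. These integrals are continuous by dominated convergence.

Split them into cells. Only admissible tuples occur, since admissibility was defined by weak inequalities. On a cell $c$ we have $\rho\leq e^{1-|c|}$. Each free first coordinate contributes a factor of at most $1\wedge\beta$, and each free second coordinate a factor of at most $1$. By Eq.~\eqref{eq:count}, $|\psi|\lesssim Aw$ and $|\partial_x\psi|\lesssim Aw/(1\wedge\beta)$.

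Since $S(x,y)\geq e^{-(x-y)_+}/2$, we have $\rho(x',y)/S(x,y)\leq2e^{-|x'-(x\vee y)|}$ for $x'\geq x$. Also $w(x',y)\leq w(x,y)(1+|x'-(x\vee y)|)^k$, and therefore $|\Theta|\lesssim Aw$. Eq.~\eqref{eq:ode} follows from $\partial_xS=-\rho=-Se^{-m}$, and it gives the bound on $\partial_x\gamma$.
\end{proof}

The function $\Theta$ was chosen so that Eq.~\eqref{eq:ode} cancels the first-order effect of one step on the later ones. This makes $M(\varphi)$ close to a martingale, whose increments are in turn close to independent variables.

\begin{lemma}\label{lem:linear}
It holds that $\|M(\varphi)-\E M(\varphi)-\sum_{t=1}^ng(x_t,E_t)\|_2\lesssim\sqrt n\,A\ell^{-1/5}$.
\end{lemma}
\begin{proof}
Let $N_t=\int_0^\infty\gamma(x_t,y)\varepsilon_t(y)\dd y$ and $f(\sigma)=M(\varphi)-\sum_{t=1}^nN_t$. The $N_t$ are square-integrable martingale differences. We first bound $\Var f(\sigma)$. In the coupling for step $s$, we have $d_t(y)-d_{t-1}(y)=\one\{y_t>y\}-\one\{y_t'>y\}$. Hence
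\begin{align*}
\varphi(x_t,y_t)-\varphi(x_t,y_t')&=\int\psi(x_t,y)\{d_t(y)-d_{t-1}(y)\}\dd y,\\
N_t-N_t'&=\int\gamma(x_t,y)\big\{d_t(y)-d_{t-1}(y)+\lambda e^{-R^*_{t-1}(y)}d_{t-1}(y)\big\}\dd y,
\end{align*}
where $R_{t-1}^*(y)$ lies between $R_{t-1}(y)$ and $R_{t-1}'(y)$. Subtract these identities and sum over $t$. Summation by parts, $d_0=0$ and Eq.~\eqref{eq:ode} give
$$
f(\sigma)-f(\sigma')=\sum_{t=1}^n\int d_{t-1}(y)\int_{x_{t-1}}^{x_t}\left[\gamma(x,y)e^{-m(x,y)}-\gamma(x_t,y)e^{-R_{t-1}^*(y)}\right]\mathrm dx\dd y.
$$
Here $|R_{t-1}^*(y)-m(x,y)|\leq\lambda(|X_{t-1}(y)|+2)$, and $\lambda\leq\lambda/(1\wedge\beta)=1/\ell$. By Lemma \ref{lem:smooth}, the square bracket is $\lesssim Aw(x_t,y)(1+|X_{t-1}(y)|)/\ell$ in absolute value. Lemmas \ref{lem:chain} (iii) and \ref{lem:coupling} (iii), both with $p=4$, now yield
$$
\|f(\sigma)-f(\sigma')\|_2\lesssim A\ell^{-1/2}\sum_{t=1}^n\lambda\int w(x_t,y)^2e^{-\delta(|x_t-x_s|+|y-x_s|)}\dd y\lesssim A\ell^{-1/2}.
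$$
By Eq.~\eqref{eq:ES}, $\Var f(\sigma)\lesssim nA^2/\ell$.

The variables $N_t-g(x_t,E_t)$ are martingale differences for the filtration generated by the $E_t$, so it suffices to bound each of them by a multiple of $A\ell^{-1/5}$ in $L_2$. Each is the integral of $\gamma(x_t,y)$ against the conditionally centred version of $\one\{E_t>R_{t-1}(y)\}-\one\{E_t>m(x_t,y)\}$. The second moment of the latter is at most
$$
p_t(y)=\E\big|e^{-R_{t-1}(y)}-e^{-m(x_t,y)}\big|.
$$
Lemma \ref{lem:chain} (iii) gives $p_t(y)\lesssim\ell^{-1/2}w(x_t,y)$. Lemma \ref{lem:chain} (i) and Eq.~\eqref{eq:bounds} give $p_t(y)\lesssim e^{-|x_t-y|}$. Thus $p_t(y)\lesssim\ell^{-2/5}w(x_t,y)e^{-|x_t-y|/5}$, and by Minkowski's inequality
$$
\|N_t-g(x_t,E_t)\|_2\lesssim A\int w(x_t,y)p_t(y)^{1/2}\dd y\lesssim A\ell^{-1/5}.
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
The first claim follows from Lemmas \ref{lem:nonlinear} and \ref{lem:linear}. We have $\E|\one\{E>m\}-e^{-m}|^3\leq F(1-F)\leq e^{-|x-y|}$, so Lemma \ref{lem:smooth} and Minkowski's inequality give $\|g(x,E)\|_3\lesssim A$. Finally, with $K=F(x,y\wedge y')\{1-F(x,y\vee y')\}$,
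$$
\E[g(x,E)\tilde g(x,E)]=\iint\gamma(x,y)\tilde\gamma(x,y')K\dd y\dd y'.
$$
By Eqs.~\eqref{eq:ident} and \eqref{eq:bounds}, $|\partial_xK|\leq K\leq e^{-(|x-y|+|x-y'|)/2}$. The derivative of the last display in $x$ is therefore $\mathcal O(A\tilde A/(1\wedge\beta))$. Comparing a Riemann sum with its integral, we get
$$
\sum_{t=1}^n\E[g(x_t,E_t)\tilde g(x_t,E_t)]=\lambda^{-1}\beta^{k+\tilde k-1}\Lambda_\beta(\pi,\tilde\pi)+\mathcal O(nA\tilde A/\ell).
$$
Multiply by $\lambda^{2-k-\tilde k}$. Eq.~\eqref{eq:cov} follows from the first claim and the Cauchy-Schwarz inequality.
\end{proof}

\section{Proofs for the Limiting Variance}\label{sec:proofvar}
The difficulty in Theorem \ref{thm:var} is the lower bound for large $\beta$. We obtain it by correlating $g(x,E)$ with $E$. Rescaling all the $E_t$ changes the width of the band, and we shall see that the number of occurrences responds to this at first order.

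\begin{lemma}\label{lem:T}
Let $\pi\neq\id$ and $\chi=\chi(\pi_1)\cdots\chi(\pi_r)$. Then $0<\chi<\infty$ and, as $\beta\to\infty$,
$$
T'(\beta)\sim\chi\frac{\beta^{r-1}}{(r-1)!},\qquad T(\beta)\sim\chi\frac{\beta^r}{r!}.
$$
\end{lemma}
\begin{proof}
The derivative $T'(\beta)$ is the integral of $h\prod_i\rho(z_i)$ with the first coordinate of $z_k$ frozen at $\beta$. Write the first coordinate of the last point of the $a$-th block as $\beta s_a$, so that $s_r=1$. Write the points of this block as $z_i=(\beta s_a,\beta s_a)+\hat z_i$. The Jacobian of this substitution is $\beta^{r-1}$.

As $u\to\infty$, we have $\rho(x+u,y+u)\to\rho_\infty(y-x)$. For fixed $\hat z$ and distinct $s_1,\ldots,s_{r-1}\in(0,1)$, the integrand therefore converges to $\one\{s_1<\ldots<s_{r-1}\}$ times the product of the integrands defining the $\chi(\pi_a)$. It is dominated by $\prod_ah_{\pi_a}\prod_ie^{-|\hat z_{i,1}-\hat z_{i,2}|}$, where each $h_{\pi_a}$ is evaluated at the $\hat z_i$ of its block. This function is integrable, because on its support $|\hat z_{i,1}|\leq2\sum_j|\hat z_{j,1}-\hat z_{j,2}|$, by the path argument from the proof of Theorem \ref{thm:KH}. Dominated convergence gives the claim for $T'$, and integration the one for $T$. Each $\chi(\pi_a)$ is positive because its integrand is positive on a non-empty open set.
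\end{proof}

\begin{lemma}\label{lem:scaling}
For every pattern, $\int_0^\beta\Cov[g(x,E),E]\dd x=kT(\beta)-\beta T'(\beta)$.
\end{lemma}
\begin{proof}
As $\Cov(\one\{E>m\},E)=me^{-m}$, the left-hand side is $\iint_B\gamma me^{-m}$. Fix $y$. We integrate by parts using Eq.~\eqref{eq:ode}, and then use Fubini's theorem, $S(0,y)=1$ and Eq.~\eqref{eq:ident}:
\begin{align*}
\int_0^\beta\gamma me^{-m}\dd x&=y\Theta(0,y)-\int_0^\beta\Theta F\dd x\\
&=\int_0^\beta\psi\rho\,\{y-x(1-e^{-y})\}\dd x=\int_0^\beta\psi\,(y\rho+x\partial_xF)\dd x.
\end{align*}
The function $\varphi$ is bounded, and $y\rho+x\partial_xF$ vanishes at $y=0$ and as $y\to\infty$. Integration by parts in $y$ thus gives
$$
\iint_B\gamma me^{-m}=-\iint_B\varphi\,(\rho+x\partial_x\rho+y\partial_y\rho).
$$
Now consider the measure on $B$ with density $\theta\rho(\theta x,\theta y)$. The kernel is invariant under dilations, so its integral against the $k$-th power of this measure is $\theta^{-k}T(\theta\beta)$. Differentiate at $\theta=1$, which is permitted because $|\partial_x\rho|,|\partial_y\rho|\leq\rho$. We find that the last integral equals $\beta T'(\beta)-kT(\beta)$.
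\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
The upper bound follows from $\|g(x,E)\|_2\lesssim A$. By Lemma \ref{lem:scaling} and the Cauchy-Schwarz inequality,
$$
\Lambda_\beta(\pi,\pi)\geq\beta^{-2k}\{kT(\beta)-\beta T'(\beta)\}^2.
$$
For $\pi\neq\id$ we have $r<k$, and Lemma \ref{lem:T} gives $kT-\beta T'\sim(k-r)\chi\beta^r/r!$. For the identity, $kT-\beta T'$ is minus the sum of these expressions over the other patterns of size $k$, and so it has order $\beta^{k-1}$. This proves the lower bound for large $\beta$. It remains to show continuity and positivity on $[0,\infty)$.

Let $\hat\varphi(s,y)=\beta^{1-k}\varphi(\beta s,y)$, and define $\hat\Theta$, $\hat\gamma$ and $\hat g$ in the same way. Then $\hat\varphi=\sum_ah_a[\hat\mu]$, where $\hat\mu$ has density $\rho(\beta s,y)$ on $(0,1]\times(0,\infty)$, and
$$
\hat\Theta(s,y)=\frac\beta{S(\beta s,y)}\int_s^1\partial_y\hat\varphi(s',y)\rho(\beta s',y)\dd s',\qquad\Lambda_\beta(\pi,\pi)=\int_0^1\E\hat g(s,E)^2\dd s.
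$$
These expressions, and the corresponding one for two patterns, make sense at $\beta=0$. They are continuous in $\beta$ by dominated convergence, using Eq.~\eqref{eq:bounds} and Lemma \ref{lem:smooth}.

Suppose that $\Lambda_\beta(\pi,\pi)=0$. Up to an additive constant, $\hat g(s,E)=\int_0^Y\hat\gamma(s,y)\dd y$, where $Y$ solves $m(\beta s,Y)=E$ and has a positive density on $(0,\infty)$. As $\hat\gamma$ is continuous, it must vanish identically. Then $\hat\Theta=0$, by Eq.~\eqref{eq:ode} if $\beta>0$ and trivially if $\beta=0$. So $\hat\varphi(s,y)$ does not depend on $y$.

Let $i=\pi^{-1}(1)$ and $j=\pi^{-1}(k)$. At $y=0$ only the term $h_i[\hat\mu]$ of $\hat\varphi$ is non-zero, and as $y\to\infty$ only $h_j[\hat\mu]$ survives. By Eq.~\eqref{eq:bounds}, the density of $\hat\mu$ is within a factor $e^{\pm\beta}$ of $e^{-y}$. Hence, with constants depending on $\beta$,
$$
\hat\varphi(s,0)\asymp s^{i-1}(1-s)^{k-i},\qquad\lim_{y\to\infty}\hat\varphi(s,y)\asymp s^{j-1}(1-s)^{k-j}.
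$$
Since $i\neq j$, these two quantities differ for small $s$. This is a contradiction.
\end{proof}

\section{Proofs for Asymptotic Normality}\label{sec:proofclt}
\subsection{Parameters Bounded Away From One}\label{sec:sparse}
In this subsection $q\leq q_0<1$, and constants may depend on $q_0$. Like \cite{dubach} for fixed $q$, we assemble an occurrence of $\pi$ from occurrences of its blocks. The additional work lies in keeping track of the powers of $q$.

Let $G_t=Z_t-1$. We use two facts. First, the pattern of $\sigma$ on an interval depends only on the $G_t$ in this interval, as one sees by relabelling the values available at its start. Second, exactly $G_t$ values below $\sigma(t)$ are available after step $t$. Hence, if $\sigma$ has pattern $\tau$ on $\{t_1<\ldots<t_j\}$, then $G_{t_i}\geq\#\{i'>i\mid\tau(i')<\tau(i)\}$ for all $i$. We call these lower bounds the \emph{code} of the occurrence. They add up to $\inv(\tau)$.

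\begin{lemma}\label{lem:code}
Let $U\subseteq[n]$ have at most $2k$ elements, let $f:U\to\{0,\ldots,k\}$ and $|f|=\sum_tf(t)$. Then $\P(G\geq f\text{ on }U)=q^{|f|}$. With $\theta=2q_0-q_0^2<1$, the probability that in addition $\sigma$ has an inversion $s<t$ in $U$ with $t-s\geq d$ is $\lesssim q^{|f|}\theta^d$.
\end{lemma}
\begin{proof}
A step with $G_i=0$ takes the smallest available value. An inversion $s<t$ therefore implies the event $\mathcal A=\{\#\{s<i<t\mid G_i=0\}<G_s\}$, which is increasing in $G$. Under the parameter $q_0$ it has probability $q_0\theta^{t-s-1}\leq\theta^{t-s}$. Extend $f$ by zero outside $U$. Geometric variables are memoryless and stochastically increasing in $q$, so
$$
\P_q(G\geq f,\ G\in\mathcal A)=q^{|f|}\P_q(G+f\in\mathcal A)\leq q^{|f|}\P_{q_0}(G+f\in\mathcal A)\leq(q/q_0)^{|f|}\P_{q_0}(G\in\mathcal A).
$$
Now sum over the pairs in $U$.
\end{proof}

Let $\pi\neq\id$. For a set $o\subseteq[n]$ of the same size as $\pi_a$, let $I_{a,o}$ indicate that $\sigma$ has pattern $\pi_a$ on $o$, and let $p_{a,o}=\E I_{a,o}$. The \emph{hull} of $o$ is the interval $[\min o,\max o]$. A \emph{chain} is a tuple $(o_1,\ldots,o_r)$ of such sets with $\max o_a<\min o_{a+1}$. The indicators along a chain are independent. Define
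$$
L_n=\sum_{a:\,\iota_a\geq1}\sum_o\omega_{a,o}(I_{a,o}-p_{a,o}),\qquad\omega_{a,o}=\sum_{\text{chains with }o_a=o}\ \prod_{b\neq a}p_{b,o_b},
$$
and put $H=n^rq^\iota$ and $\eta=(nq^\kappa)^{-1}$.

In an occurrence of an indecomposable pattern, every gap between consecutive positions is spanned by an inversion. So $p_{a,o}\lesssim q^{\iota_a}\theta^{\mathrm{diam}(o)/k}$ by Lemma \ref{lem:code}. On the other hand, $p_{a,o}\geq q^{\iota_a}/k!$ if $o$ is an interval. It follows that
\begin{equation}\label{eq:omega}
0\leq\omega_{a,o}\lesssim n^{r-1}q^{\iota-\iota_a},\quad\text{with $\asymp$ if $o\subseteq[n/3,2n/3]$ and $n$ is large.}
\end{equation}

\begin{lemma}\label{lem:sparse}
Let $\pi\neq\id$. Then $\E W_n^2\lesssim n^{2r}q$. If $\eta\leq1$, then $\|W_n-\E W_n-L_n\|_2\lesssim H\eta$.
\end{lemma}
\begin{proof}
Consider a pair of chains, and a partition of their $2r$ sets into $j$ classes such that sets from different classes are disjoint. Let $f$ be the pointwise maximum of the codes of the two chains. Suppose that a class has $l$ members, of which those from the two chains carry $e$ and $e'$ inversions, respectively. It then contributes at least $e\vee e'\geq e+e'-\kappa(l-1)$ to $|f|$. Therefore
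$$
|f|\geq2\iota-\kappa(2r-j).
$$
Let $d$ be the largest diameter of the union of a class. For given $j$ and $d$, there are $\mathcal O(n^j(d+1)^{2k})$ such configurations. Summing over all configurations with $j$ classes, we get
\begin{equation}\label{eq:diagram}
\sum q^{|f|}\theta^{d/(2k)}\lesssim\min\{n^jq,\ H^2\eta^{2r-j}\}.
\end{equation}

Let $W_n^*$ be the number of chains on which all $r$ indicators are $1$. For a pair of such chains, join two sets if their hulls meet or if $\sigma$ has an inversion between them, and take the connected components as classes. If $d>0$, some class has a gap of length at least $d/(2k)$ between consecutive positions. This gap is spanned by an inversion among the positions of the class. By Lemma \ref{lem:code}, the probability of a given configuration is at most a multiple of its term in Eq.~\eqref{eq:diagram}. As $W_n\leq W_n^*$, the first claim follows.

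The difference $W_n^*-W_n$ counts those of the above chains which have an inversion between two of their sets. A pair of such chains has $j\leq2r-2$ classes. Hence $\E(W_n^*-W_n)^2\lesssim H^2\eta^2$.

Now write each indicator as $p+(I-p)$ and expand $W_n^*=\sum_{J\subseteq[r]}W_J^*$, where $J$ is the set of centred factors. Then $W_\emptyset^*=\E W_n^*$, and the terms with $\#J=1$ add up to $L_n$. Let $\#J\geq2$ and expand $\E(W_J^*)^2$ as a sum over pairs of chains. By independence, a term vanishes unless the hull of each centred set of the first chain meets a hull from the second chain. In that case the graph of intersecting hulls has $j\leq2r-2$ components, and we take these as classes. Bound $|I-p|$ by $I+p$, multiply out, and apply Lemma \ref{lem:code} to each of the resulting expectations. In every product the exponents of $q$ add up to at least $|f|$. The longest gap within a class lies in the hull of one of the sets, which provides the factor $\theta^{d/(2k)}$. Eq.~\eqref{eq:diagram} gives $\E(W_J^*)^2\lesssim H^2\eta^2$.
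\end{proof}

\begin{lemma}\label{lem:sparseclt}
If $q_n\leq q_0$ and $nq_n^\kappa\to\infty$, then for any pattern $\pi$, including the identity, $W_n$ is asymptotically normal and $\Var(W_n)\asymp n^{2r-1}q_n^{2\iota-\kappa}$.
\end{lemma}
\begin{proof}
Let $\pi\neq\id$ first. The claimed order of the variance is $H^2\eta$, and $\eta\to0$. By Lemma \ref{lem:sparse}, it suffices to prove both statements for $L_n$.

We begin with the lower bound. Consider the windows $\{ik+1,\ldots,ik+k\}$ contained in $[n/3,2n/3]$. Call a window \emph{isolated} if $\sigma$ maps both $[ik]$ and the window onto themselves. This happens if $G_s\leq ik-s$ for all $s\leq ik$ and $G=0$ on the window. Its probability is thus at least $(1-q_0)^k\prod_{j\geq1}(1-q_0^j)>0$.

Condition on the set of isolated windows and on the values of $\sigma$ on the rest of $[n]$. By Eq.~\eqref{eq:law}, the patterns on the isolated windows are then independent Mallows permutations of size $k$. An occurrence of an indecomposable pattern which meets an isolated window is contained in it. So $L_n$ is conditionally a constant plus a sum of independent terms $\sum\omega_{a,o}I_{a,o}$, one for each isolated window. Such a term is $0$ if the window is increasing, which has probability at least $1/k!$. Choose $a$ with $\iota_a=\kappa$. With probability at least $q^\kappa/k!$, the window consists of the block $\pi_a$ followed by fixed points. The term is then $\gtrsim n^{r-1}q^{\iota-\kappa}$, by Eq.~\eqref{eq:omega}. Taking the expectation of the conditional variance,
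$$
\Var(L_n)\gtrsim nq^\kappa(n^{r-1}q^{\iota-\kappa})^2=H^2\eta.
$$

The covariance of $I_{a,o}$ and $I_{b,o'}$ is zero if the hulls are disjoint. Otherwise, by Lemma \ref{lem:code}, it is $\mathcal O(q^{\iota_a\vee\iota_b}\theta^{\mathrm{diam}(o\cup o')/(2k)})$. Let $L_{n,D}$ be the part of $L_n$ with $\mathrm{diam}(o)\leq D$. Using Eq.~\eqref{eq:omega}, we get
$$
\Var(L_n)\lesssim H^2\eta,\qquad\Var(L_n-L_{n,D})\lesssim H^2\eta\,\theta^{D/(4k)}.
$$
Group the terms of $L_{n,D}$ by $t=\min o$. This writes $L_{n,D}$ as a sum of centred, $D$-dependent variables $Y_t$ with
$$
\sum_t\E|Y_t|^3\leq C_D\,n\max_a(n^{r-1}q^{\iota-\iota_a})^3q^{\iota_a}\leq C_DH^3\eta^2.
$$
For such a sum, the Kolmogorov distance between its standardisation and $\mathcal N(0,1)$ is at most $C_D'\sum_t\E|Y_t|^3/\Var(L_{n,D})^{3/2}$ \citep[Theorem 2.6 in][]{cs}. For any sufficiently large fixed $D$, this is $\mathcal O(\eta^{1/2})$. Letting $n\to\infty$ and then $D\to\infty$ shows that $L_n$ is asymptotically normal.

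For the identity we have $nq_n\to\infty$, and we use Eq.~\eqref{eq:id}. Patterns with at least two inversions have at most $k-2$ blocks. By Lemma \ref{lem:sparse}, their counts have second moment $\mathcal O(n^{2k-4}q)=o(n^{2k-3}q)$. The remaining patterns have parameters $(k-1,1,1)$. The sum of their linear terms again has the form $\sum_o\omega_o(I_o-p_o)$ for the block $21$, with weights satisfying Eq.~\eqref{eq:omega}. The argument above applies to this sum without change.
\end{proof}

\subsection{Arbitrary Parameters}
\begin{proof}[Proof of Theorem \ref{thm:clt}]
For fixed $n\geq k$, the law of the standardised count and the variance are continuous in $q\in(0,1]$. We may therefore replace any $q_n=1$ by a slightly smaller number.

Suppose that $nq_n^\kappa\to\infty$. Every subsequence has a further subsequence along which either $q_n\leq q_0<1$ or $q_n\to1$, so it suffices to treat these two cases. The first is Lemma \ref{lem:sparseclt}, as $\ell\asymp1$ there. In the second, $\ell\to\infty$. Theorems \ref{thm:lin} and \ref{thm:var} give
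$$
\Var(W_n)\sim n^{2k-1}\Lambda_\beta(\pi,\pi)\asymp n\Delta^2=n^{2r-1}\ell^{2(k-r)}.
$$
They also show that the standardised count differs by $o(1)$ in $L_2$ from a sum of independent centred variables whose third absolute moments add up to $\mathcal O(n^{-1/2})$. Lyapunov's theorem gives the convergence.

Conversely, suppose that $nq_n^\kappa$ is bounded along a subsequence. On it, $q=q_n\leq1/8$ eventually. Consider an occurrence of an indecomposable pattern with $\kappa$ inversions and hull $[s,t]$. A position lying between the two ends of an inversion forms an inversion with one of them. So the inversion graph of $\sigma$ on all of $[s,t]$ is connected, and $G_s+\ldots+G_t\geq\kappa\vee(t-s)$. With $d=t-s$ and $e=\kappa\vee d$, the latter event has probability at most $\binom{e+d}dq^e\leq(4q)^e$. These events are increasing in $G$. By Harris' inequality, none of them occurs with probability at least
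$$
\prod_{d\geq1}\big\{1-(4q)^{\kappa\vee d}\big\}^n\geq\exp(-Cnq^\kappa).
$$
In that case $W_n=0$, or $W_n=\binom nk$ if $\pi=\id$. Along the subsequence, the law of $W_n$ thus has an atom whose mass is bounded away from zero. This rules out convergence of any affine normalisation to a continuous law.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:thermo} and \ref{cor:trans}]
In Corollary \ref{cor:thermo} we have $\beta_n\to\beta$, $\ell\asymp n$ and $\Delta\asymp n^{k-1}$. Theorems \ref{thm:lin} and \ref{thm:var}, the Cram\'er-Wold device and Lyapunov's theorem give the joint convergence with centring $\E W_n$. By Theorem \ref{thm:bias}, the two centrings differ by $\mathcal O(n^{k-1+\varepsilon})=o(n^{k-1/2})$ for $\varepsilon<1/2$.

In Corollary \ref{cor:trans} we have $\ell\sim(1-q_n)^{-1}\to\infty$ and $\beta_n\to\infty$. The formula for the mean follows from Theorem \ref{thm:bias} and Lemma \ref{lem:T}. The variance and the normality were obtained in the previous proof. By Theorem \ref{thm:bias}, the difference of the two centrings divided by the standard deviation is $\mathcal O(\sqrt n\,\ell^{\varepsilon-1})$. If $\ell\gtrsim n^\alpha$ with $\alpha>1/2$, this tends to $0$ for sufficiently small $\varepsilon$.
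\end{proof}

\end{document}
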